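# Superexponential suppression of off-diagonal matrix elements in the XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The off-diagonal matrix elements of a local observable between energy eigenstates govern how an isolated quantum system relaxes and fluctuates. Numerical studies find that they are gaussian in non-integrable systems, whereas at integrability their distribution develops a sharp peak at zero. We prove a bound on this peak for the periodic spin-½ XXZ chain of $L$ sites, at every anisotropy $\Delta>0$. Outside a fraction $\exp(-cL^{1/15})$ of the pairs of Bethe eigenstates, every matrix element of every normalized local operator is at most $\exp(-cL\ln L)$. Typical elements are therefore smaller than any exponential of the system size. The variance is carried by the exceptional pairs, and the kurtosis diverges at least as a stretched exponential. The proof rests on the Yang–Baxter equation and uses neither Bethe roots nor the string hypothesis.

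## I. Introduction

The long-time behavior of an isolated quantum system is encoded in the matrix elements $A_{\alpha\beta}=\langle\psi_\alpha|\hat A|\psi_\beta\rangle$ of local observables between its eigenstates. The diagonal elements fix time averages, and the off-diagonal ones fix relaxation and residual fluctuations. For chaotic systems, the eigenstate thermalization hypothesis [1,2] describes the latter as pseudo-random numbers of order $D^{-1/2}$, where $D$ is the Hilbert-space dimension.

Beugeling, Moessner and Haque [3] examined this picture by exact diagonalization of models that can be tuned to integrability. They found a variance proportional to $1/D$ throughout, and a gaussian distribution away from integrability. At integrability they found a narrow central peak, which they fitted with a second gaussian, and a kurtosis that grows with size. They conjectured that the peak appears because a local operator barely connects states with different conserved quantities, and left a quantitative version open.

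Later numerical work found much broader distributions, close to log-normal in the XXZ chain [4] and also non-gaussian for hard-core bosons [5]. For the Lieb–Liniger gas, Essler and de Klerk [6] proposed that typical elements behave as

$$|A_{\alpha\beta}|\sim\exp(-cL\ln L-LM_{\alpha\beta}),\tag{1}$$

with $M_{\alpha\beta}$ random and of order one. For the Heisenberg chain, Rottoli and Alba [7] obtained data compatible with purely exponential decay, and also fitted a logarithmic correction. Orlov, Sharipov and Ilievski [8] derived the logarithm for special states of a free-boson theory whose matrix elements factorize. In interacting spin chains, typical eigenstates contain bound states that make the known determinant formulas singular. We know of no published proof of superexponential decay for such a chain.

Here we prove the upper bound in Eq. (1) for the XXZ chain, for all local operators at once. The proof makes the conjecture of Ref. [3] quantitative. Two typical eigenstates differ in their conserved charges on many scales of the spectral parameter. We show that each scale suppresses the matrix element by a factor $e^{-cL}$, and that of order $\ln L$ scales contribute.

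Bounding matrix elements by conjugating with a function of a conserved quantity is a familiar device [9]. We conjugate with a product of more than $\sqrt L$ transfer matrices, chosen separately for each pair of states. The main step is to bound the norm of the result.

Section II defines the model, and Sec. III states the theorem and its consequences for the distribution. Section IV studies transfer matrices acting on local operators, and Sec. V completes the proof. Limitations are discussed in Sec. VI. The appendices treat the local charges and their fluctuations.

## II. Model and observables

We consider the ring

$$H=\sum_{n=1}^L\left(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}+\Delta S^z_nS^z_{n+1}\right),\qquad\Delta>0.$$

Write $\Delta=\cos\gamma$, with $0\le\gamma<\pi/2$ or $\gamma$ imaginary, and set

$$\phi(x)=\frac{\sinh\gamma x}{\gamma},\qquad s=\frac{\sin\gamma}{\gamma}>0,\qquad G(x)=\phi(x+i)\phi(x-i).$$

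At $\gamma=0$ these mean $\phi(x)=x$ and $s=1$. For real $u,v$,

$$|\phi(u+iv)|^2=\phi(u)^2+\left(\frac{\sin\gamma v}{\gamma}\right)^2.\tag{2}$$

The last term is comparable to $v^2$ for $|v|\le2$.

The matrix $R(x)$ acts on two spins. It fixes $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$, commutes with spin reversal, and satisfies

$$R(x)|{\uparrow\downarrow}\rangle=\frac{\phi(x)|{\uparrow\downarrow}\rangle+is|{\downarrow\uparrow}\rangle}{\phi(x+i)}.$$

We use the following standard facts [10]. The matrix $R(0)$ swaps the two spins, $R(x)^{-1}=R(-x)=R(\bar x)^\dagger$, and

$$R_{12}(x-y)R_{13}(x)R_{23}(y)=R_{23}(y)R_{13}(x)R_{12}(x-y).$$

The transfer matrices $T(x)=\mathrm{Tr}_a\,R_{aL}(x)\cdots R_{a1}(x)$ commute with each other, with their adjoints, with $H$ and with the total $S^z$. The operator $T(0)$ is the translation by one site. A *Bethe basis* is any orthonormal basis $|\psi_\alpha\rangle$ of common eigenvectors of the $T(x)$, $H$ and the total $S^z$.

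The observable $\hat A$ acts on $\ell\le\sqrt L$ consecutive sites, which we label $1,\dots,\ell$. We write $\mathrm{tr}$ for the normalized trace, $\|X\|_2^2=\mathrm{tr}\,X^\dagger X$, and $\|X\|$ for the operator norm. Positive constants $c,C$ depend only on $\Delta$ and may change from line to line.

## III. Distribution of off-diagonal matrix elements

**Theorem.** *For each $\Delta>0$ there are $c>0$ and $L_0$ such that the following holds for $L\ge L_0$ and every Bethe basis. There is a set $\mathcal B$ of at most $4^L\exp(-cL^{1/15})$ ordered pairs $(\alpha,\beta)$ such that*

$$|A_{\alpha\beta}|\le\|\hat A\|_2\,e^{-cL\ln L}\tag{3}$$

*for all $(\alpha,\beta)\notin\mathcal B$ and all $\hat A$ supported on at most $\sqrt L$ consecutive sites.*

The set $\mathcal B$ does not depend on $\hat A$, so sums of local operators are covered as well. For even $L$, rotating every second spin by $\pi$ about the $z$ axis maps $H(\Delta)$ to $-H(-\Delta)$. This transfers the theorem to $\Delta<0$.

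Numerical histograms are taken in a window $\mathcal W$ of off-diagonal pairs, selected by symmetry sector, energy and frequency. Let $\sigma^2$ be the average of $|A_{\alpha\beta}|^2$ over $\mathcal W$. Let the kurtosis $\kappa$ be the average of $|A_{\alpha\beta}|^4/\sigma^4$.

**Corollary.** *Suppose that $\|\hat A\|_2\le1$, $|\mathcal W|\ge4^LL^{-K}$ and $\sigma^2\ge e^{-KL}$ for a fixed $K$. For large $L$, all but a fraction $e^{-(c/2)L^{1/15}}$ of the elements in $\mathcal W$ satisfy $|A_{\alpha\beta}|\le\sigma e^{-(c/2)L\ln L}$, and*

$$\kappa\ge e^{(c/2)L^{1/15}}.$$

*Proof.* The set $\mathcal B$ occupies a fraction $\pi_0\le L^Ke^{-cL^{1/15}}$ of $\mathcal W$. Together with Eq. (3), this gives the first claim. The pairs outside $\mathcal B$ contribute less than half of $\sigma^2$. The Cauchy–Schwarz inequality on $\mathcal B\cap\mathcal W$ then gives $(\sigma^2/2)^2\le\pi_0\kappa\sigma^4$. ∎

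As an example, take $\hat A=S^z_1$, even $L$, and the sector of zero magnetization, of dimension $D\ge2^L/(L+1)$. Let $\mathcal W$ consist of its pairs $\alpha\ne\beta$ with $|E_\alpha-E_\beta|\le3$. The energies span an interval of length $CL$, so $|\mathcal W|\ge D^2/(CL)-D$.

Translation invariance makes the diagonal elements vanish, so the off-diagonal weight $\sum|A_{\alpha\beta}|^2$ in the sector is $D/4$. Since $\|[H,S_1^z]\|\le1$, at most $D/9$ of this weight lies outside $\mathcal W$. Thus $\sigma^2\ge5/(36D)$, and the corollary applies with no further assumption.

In such a window, the distribution of $A_{\alpha\beta}/\sigma$ converges to a point mass at zero. In the two-component language of Ref. [3], the broad component has stretched-exponentially small weight, and the narrow one has superexponentially small width. The theorem also excludes any finite limiting distribution for $L^{-1}\ln|A_{\alpha\beta}|^2$.

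## IV. Transfer matrices acting on local operators

### A. Locality

The function $w(x)=\tanh(\pi x/2)$ maps the strip $\mathcal S=\{|\mathrm{Im}\,x|<1/2\}$ onto the unit disc. We first treat all quantities as formal power series in $x$, or equivalently in $w$. The construction below is that of the operator $\mathbf t^*$ of Boos, Jimbo, Miwa, Smirnov and Takeyama [11].

Let $X$ act on an auxiliary spin $a$ and on sites $[1,\ell]$. Split it into a part that is the identity on $a$ and a part that is traceless on $a$. Conjugation by $R_{a,\ell+1}(x)$ leaves the first part unchanged. Since $R(0)$ is the swap, the second part becomes the identity on $a$ up to terms of order $x$.

Iterating with $W_a=R_{ar}(x)\cdots R_{a,\ell+1}(x)$, we see that $W_aXW_a^{-1}$ is the identity on $a$ modulo $x^{r-\ell}$. The limit

$$X_\infty=\lim_{r\to\infty}W_aXW_a^{-1}\tag{4}$$

therefore exists order by order. Its coefficient of $w^d$ is supported on $[1,\ell+d+1]$.

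Now let $Y$ act on $[1,\ell]$, and let $X$ be $Y$ conjugated by $R_{a\ell}\cdots R_{a1}$. Modulo $x^{L-\ell}$ we have $R_{aL}\cdots R_{a1}Y=X_\infty R_{aL}\cdots R_{a1}$. Tracing over $a$ gives $T(x)YT(x)^{-1}=X_\infty$ to that order. The mirror argument shows that the coefficient of $w^d$ in $T(x)^{-1}YT(x)$ is supported on $[-d,\ell]$.

Let $\mathcal U(x)$ denote conjugation by $T(0)^{-1}T(x)$, and expand

$$\mathcal U(x)=\sum_{d\ge0}h_dw^d,\qquad\mathcal U(x)^{-1}=\sum_{d\ge0}e_d(-w)^d.$$

The operators $h_dY$ and $e_dY$ are independent of $L$ once $L>\ell+d$. They define commuting maps on the local operators of the infinite chain, with the following properties:

- The map $h_d$ enlarges a support by at most one site to the left and $d$ sites to the right.
- The map $e_d$ enlarges it by at most $d$ sites to the left and one site to the right.
- We have $(h_dY)^\dagger=h_d(Y^\dagger)$ and $\mathrm{tr}[\mathcal U(x)X\,\mathcal U(x)Y]=\mathrm{tr}[XY]$.

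For a list $\mathbf x=(x_1,\dots,x_k)$, put $w_j=w(x_j)$ and

$$\Phi(\mathbf x)=\mathcal U(x_1)\cdots\mathcal U(x_k)\hat A,\qquad V=\prod_{i<j}(w_i-w_j).$$

Let $[\,\cdot\,]_N$ delete every monomial in which some $w_j$ has exponent at least $N$. The next lemma allows us to compute on the infinite chain, although the total degree will far exceed $L$. Related combinations with controlled support appear in Ref. [12].

**Lemma 1.** *If $\ell+k+2N<L$, the polynomial $[V\Phi]_N$ is the same on the ring and on the infinite chain. Its coefficients are supported on $[1-k,\ell+N]$.*

*Proof.* Consider first the infinite chain. The series $V\Phi$ is antisymmetric. For a partition $\nu$, its coefficient of $\prod_iw_i^{\nu_i+k-i}$ is

$$\det(h_{\nu_i-i+j})_{i,j\le k}\,\hat A=\det(e_{\nu'_i-i+j})_{i,j\le\nu_1}\,\hat A.$$

Here $\nu'$ is the conjugate partition, and the equality is the Jacobi–Trudi duality [13]. Each term on the left has $k$ factors $h$, so the support grows by at most $k$ to the left. Each term on the right has $\nu_1<N$ factors $e$, so it grows by less than $N$ to the right.

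For the ring we use induction on $k$. With subscripts counting variables,

$$[V_k\Phi_k]_N=\Big[\prod_{j<k}(w_j-w_k)\;\mathcal U(x_k)\,[V_{k-1}\Phi_{k-1}]_N\Big]_N.$$

The right side only applies maps $h_d$ with $d<N$ to operators on at most $\ell+k+N$ sites. These actions agree on the ring and on the infinite chain. ∎

### B. Exact inner products

In the rest of this section we work on the infinite chain. For two lists of length $k$, define

$$\chi(\mathbf x;\mathbf y)=\mathrm{tr}\big[\mathcal U(x_1)\cdots\mathcal U(x_k)\hat A\;\,\mathcal U(y_1)\cdots\mathcal U(y_k)\hat A^\dagger\big].$$

Introduce auxiliary spins $a_j$ and $b_l$ with parameters $x_j$ and $y_l$. Write $W_a=W_{a_k}\cdots W_{a_1}$, and likewise $W_b$. The Yang–Baxter equation gives

$$\mathcal RW_aW_b=W_bW_a\mathcal R,$$

where $\mathcal R$ is an ordered product of the $k^2$ matrices $R_{a_jb_l}(x_j-y_l)$. The limit (4) extends to several auxiliary spins by treating them one after another. The following identity is an instance of Baxter's Z-invariance [14].

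**Lemma 2.** *Let $X$ act on the $a_j$ and on $[1,\ell]$, and let $Y$ act on the $b_l$ and on $[1,\ell]$. Then*

$$\mathrm{tr}[X_\infty Y_\infty]=\mathrm{tr}[\mathcal RX\mathcal R^{-1}Y].$$

*Proof.* We have $W_b^{-1}\mathcal RW_a=W_a\mathcal RW_b^{-1}$. Moreover, $W_b$ commutes with $X$ and $W_a$ commutes with $Y$. Cyclicity of the trace gives

$$\mathrm{tr}\big[\mathcal R\,(W_aXW_a^{-1})\,\mathcal R^{-1}(W_bYW_b^{-1})\big]=\mathrm{tr}[\mathcal RX\mathcal R^{-1}Y].$$

To any fixed order, and for large $r$, the operator $W_aXW_a^{-1}$ is the identity on all auxiliary spins. It then commutes with $\mathcal R$. ∎

Take $X$ and $Y$ to be $\hat A$ and $\hat A^\dagger$, each conjugated by the $k\ell$ matrices $R$ on sites $[1,\ell]$. The translations in $\mathcal U$ cancel between the two factors of $\chi$. Lemma 2 thus expresses $\chi$ as a finite six-vertex partition function,

$$\chi=\frac{\mathcal N}{\mathcal D},\qquad\mathcal D=\prod_{j,l}G(x_j-y_l)\prod_jG(x_j)^\ell\prod_lG(y_l)^\ell,\tag{5}$$

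where $\mathcal N$ is built from the unnormalized vertex weights. This has three consequences.

First, $\mathcal D$ has no zeros when all parameters lie in $\mathcal S$, so $\chi$ is holomorphic there. Its diagonal Taylor coefficients are $\|h_{d_1}\cdots h_{d_k}\hat A\|_2^2$. By Cauchy's estimates, $\Phi(\mathbf x)$ converges on $\mathcal S^k$ in the Hilbert-space completion for $\|\cdot\|_2$. In that space,

$$\chi(\mathbf x;\bar{\mathbf y})=\langle\Phi(\mathbf y),\Phi(\mathbf x)\rangle.$$

Second, the formal identity $\chi(\mathbf x\cup\mathbf z;\mathbf y\cup\mathbf z)=\chi(\mathbf x;\mathbf y)$ holds throughout $\mathcal S$. Call $\mathbf z$ *self-conjugate* if $\bar{\mathbf z}$ is a permutation of $\mathbf z$. For such lists,

$$\|\Phi(\mathbf x\cup\mathbf z)\|_2=\|\Phi(\mathbf x)\|_2.\tag{6}$$

Third, $\mathcal N$ has low degree. The line of $a_j$ is closed and passes through $p=2(k+\ell)$ vertices. Each vertex weight is either a linear form in $\phi(x_j),\phi'(x_j)$ or the constant $is$. The constant occurs exactly where the spin on the line flips, hence an even number of times. Since $1=\phi'^2-\gamma^2\phi^2$, the function $\mathcal N$ is a homogeneous form of degree $p$ in $\phi(x_j),\phi'(x_j)$.

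The function $\mathcal N$ is also symmetric in the $x_j$. By the fundamental theorem on symmetric polynomials, it is a homogeneous polynomial of degree $p$ in the coefficients of

$$P_{\mathbf x}(x)=\prod_j\phi(x-x_j),$$

regarded as a form of degree $k$ in $\phi(x),\phi'(x)$. The same holds for $\mathbf y$, and for $\mathcal D$. We may therefore write $\mathcal N[P,P']$ and $\mathcal D[P,P']$ for any two forms of degree $k$. Their ratio depends only on the zeros of $P$ and $P'$.

### C. Growth of the norm

Put $x_0=1$ for $\Delta\le1$ and $x_0=\pi/(4|\gamma|)$ for $\Delta>1$. For real $u$, define

$$\Omega=\{x\in\mathcal S:|\mathrm{Re}\,x-u|<x_0\},\qquad\Gamma=\partial\Omega\cup\{\tfrac12\le|\mathrm{Im}\,x|\le\tfrac32\}.$$

The function $\phi/\phi'$ is injective on $\Omega$.

**Lemma 3.** *Let $\mathbf z$ and $\mathbf z^0$ be lists of $k'$ points of $\Omega$, with $\mathbf z^0$ self-conjugate. Suppose that $e^{-F}\le|P_{\mathbf z}/P_{\mathbf z^0}|\le e^F$ on $\Gamma$. Then, for every list $\mathbf x$ of $k$ points of $\mathcal S$,*

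$$\|\Phi(\mathbf x\cup\mathbf z)\|_2\le e^{(6F+14)(k+k'+\ell)}\,\|\Phi(\mathbf x)\|_2.$$

*Proof.* Put $P_0=P_{\mathbf z^0}$ and

$$P_t=P_0+t\,\frac{P_{\mathbf z}-P_{\bar{\mathbf z}}}{2i}+t^2\Big(P_0-\frac{P_{\mathbf z}+P_{\bar{\mathbf z}}}2\Big).$$

Then $P_i=P_{\mathbf z}$ and $P_{-i}=P_{\bar{\mathbf z}}$. By conjugation, the hypothesis also holds for $\bar{\mathbf z}$.

For real $t$ with $|t|\le t_0=e^{-F}/6$, the form $P_t$ is real, and $|P_t/P_0-1|\le1/2$ on $\Gamma$. By Rouché's theorem it has $k'$ zeros in $\Omega$. They form a self-conjugate list and determine $P_t$ up to a constant.

Let $p=2(k+k'+\ell)$, and define

$$\mathcal N(t)=\mathcal N[P_{\mathbf x}P_t,\,P_{\bar{\mathbf x}}P_{-t}],\qquad\mathcal D(t)=\mathcal D[P_{\mathbf x}P_t,\,P_{\bar{\mathbf x}}P_{-t}].$$

These are polynomials of degree at most $4p$ in $t$. Equation (6) and the Cauchy–Schwarz inequality give

$$\left|\frac{\mathcal N(t)}{\mathcal D(t)}\right|\le\|\Phi(\mathbf x)\|_2^2\quad(-t_0\le t\le t_0),\qquad\frac{\mathcal N(i)}{\mathcal D(i)}=\|\Phi(\mathbf x\cup\mathbf z)\|_2^2.$$

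By Eq. (5), replacing $P_0$ by $P_t$ in the first argument multiplies $\mathcal D$ by $p$ values of $P_t/P_0$. These are taken at points $y\pm i$, where $y$ is either $0$ or a zero of the second argument. All such points lie in $\Gamma$. Doing the same for the second argument, we obtain

$$|\mathcal D(t)|\le(3/2)^{2p}|\mathcal D(0)|\quad(-t_0\le t\le t_0),\qquad|\mathcal D(i)|\ge e^{-2pF}|\mathcal D(0)|.$$

Bernstein's inequality states that a polynomial of degree $m$ bounded by $1$ on $[-t_0,t_0]$ has modulus at most $\big(t_0^{-1}+\sqrt{1+t_0^{-2}}\big)^m\le(3/t_0)^m$ at $t=i$. Applied to $\mathcal N(t)$, it yields

$$\|\Phi(\mathbf x\cup\mathbf z)\|_2^2\le(18e^F)^{4p}\,(3/2)^{2p}\,e^{2pF}\,\|\Phi(\mathbf x)\|_2^2.$$

This implies the claim. ∎

The exponent in Lemma 3 involves $F$, which can be much smaller than $k'$. The lemma therefore captures cancellations between different transfer matrices.

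We also need the case of a single point $z$ at distance at least $1/L$ from $\partial\mathcal S$. With $z^0=\mathrm{Re}\,z$, Eq. (2) gives $F\le C\ln L$. By Eq. (6), removing $z$ from a list has the same effect on the norm as adding $\bar z$. Hence, for a list of at most $k$ points,

$$\text{adding or removing }z\text{ multiplies }\|\Phi\|_2\text{ by at most }e^{C(k+\ell)\ln L}.\tag{7}$$

## V. Scaling analysis

### A. Charge differences of typical pairs

Return to the ring, and set $N=\lfloor L/4\rfloor$. Define traceless charges $Q_m$ by

$$\ln\big[T(0)^{-1}T(x)\big]=-i\sum_{m\ge1}Q_mw^m+\text{scalar}.$$

For $m<N$ they are Hermitian and local (Appendix A). Denote their eigenvalues by $Q_m^\alpha$. For a pair $(\alpha,\beta)$, put

$$\rho(x)=\exp\Big[-i\sum_{m<N}(Q_m^\alpha-Q_m^\beta)w^m\Big],\qquad f(\mathbf x)=\prod_j\rho(x_j).$$

Then $|\rho(\bar x)|=1/|\rho(x)|$, and

$$\langle\psi_\alpha|[V\Phi]_N|\psi_\beta\rangle=[Vf]_N\,A_{\alpha\beta}.\tag{8}$$

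The *scales* are the powers $\delta$ of $1/4$ in the interval $[L^{-1/14},L^{-1/15}]$. Their number is $J\ge c\ln L$. Fix a constant $\varepsilon>0$, to be chosen later. For each scale, let $\Lambda_\delta$ be a grid in $[-x_0/2,x_0/2)$ with

$$n_\delta=\big\lceil\varepsilon\sqrt{L/\delta}\,\big\rceil$$

points and spacing $x_0/n_\delta$. For $y\in\Lambda_\delta$, define

$$\xi_\delta(y)=\ln|\rho(y+\tfrac i2-i\delta)|-\ln|\rho(y+\tfrac i2-2i\delta)|.$$

Choose $\tau=cL^{-1/14}$ so small that all the arguments of $\rho$ used here have $|w|\le1-2\tau$.

**Lemma 4.** *There is $c_1>0$, independent of $\varepsilon$, such that for large $L$ all but a fraction $\exp(-cL^{1/15})$ of the pairs $(\alpha,\beta)$ satisfy:*

*(i) $\sum_{y\in\Lambda_\delta}|\xi_\delta(y)|\ge c_1n_\delta\sqrt{L\delta}$ at every scale $\delta$;*

*(ii) $|\ln\rho|\le L^{5/6}$ for $|w|\le1-\tau$.*

The proof is in Appendix B. We take $\mathcal B$ to be the set of pairs that violate (i) or (ii), and fix a pair outside it.

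### B. Choice of spectral parameters

For each $y\in\Lambda_\delta$ with $\xi_\delta(y)\ge0$, select the two points

$$y+i(\tfrac12-\delta),\qquad y-i(\tfrac12-2\delta).$$

If $\xi_\delta(y)<0$, select their complex conjugates. In either case the two points contribute $|\xi_\delta(y)|$ to $\ln|f|$.

Let $\mathbf z_\delta$ be the list of points selected at scale $\delta$, and let $\mathbf x$ be the union of these lists. It has $k\le C\varepsilon L^{15/28}$ entries. By Lemma 4(i),

$$\ln|f(\mathbf x)|\ge c_1\varepsilon LJ.\tag{9}$$

To bound $\Phi(\mathbf x)$, we compare $\mathbf z_\delta$ with the self-conjugate list $\{y\pm i(\frac12-\delta):y\in\Lambda_\delta\}$, taking $\Omega$ centered at $0$. For each $y$, the two lists differ by one vertical displacement of length $\delta$. Equation (2) gives

$$\big|\partial_v\ln|\phi(u+iv)|\big|\le\frac{C|v|}{\phi(u)^2+v^2}\qquad(|v|\le2).$$

On the horizontal bands of $\Gamma$ we have $|v|\ge\delta$, and the sum of this bound over the grid is at most $C(n_\delta+1/\delta)$. On the vertical sides we have $|\phi(u)|\ge c$, and the sum is at most $Cn_\delta$. Since $n_\delta\delta\ge1$ for large $L$, Lemma 3 applies with $F=Cn_\delta\delta$.

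We add the lists $\mathbf z_\delta$ in order of decreasing $\delta$. The numbers $n_\delta$ grow geometrically and exceed $\ell$, so at each step $k+k'+\ell\le Cn_\delta$. Each step therefore increases $\ln\|\Phi\|_2$ by at most $Cn_\delta^2\delta$. Summing over scales gives

$$\|\Phi(\mathbf x)\|_2\le\|\hat A\|_2\,e^{C_1\varepsilon^2LJ},\tag{10}$$

with $C_1$ independent of $\varepsilon$. The gain (9) is linear in $\varepsilon$, while the cost (10) is quadratic.

### C. From the infinite chain to the ring

It remains to remove the truncation in Eq. (8). For a holomorphic function $\varphi$ on the unit disc and $|w|\le1-2\tau$,

$$\varphi(w)-[\varphi]_N(w)=\oint_{|\zeta|=1-\tau}\frac{d\zeta}{2\pi i}\,\frac{(w/\zeta)^N}{\zeta-w}\,\varphi(\zeta).$$

This remainder is at most $\tau^{-1}e^{-\tau N}$ times the maximum of $|\varphi|$ on the circle. The same holds for functions with values in a Hilbert space.

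Apply this identity in each of the $k$ variables of $V\Phi$ and of $Vf$, and expand. In a term with $m$ remainders, $m$ of the $w_j$ are replaced by points of the circle. The replacements have the following effects:

- They multiply $|V|$ by at most $(2L)^{mk}$, because the original $w_j$ are separated by at least $1/L$.
- They multiply $\|\Phi\|_2$ by at most $e^{Cm(k+\ell)\ln L}$, by Eq. (7).
- They multiply $|f|$ by at most $e^{2mL^{5/6}}$, by Lemma 4(ii).

All three exponents are small compared with $m\tau N\ge cmL^{13/14}$. The total relative error is therefore at most $(1+e^{-cL^{13/14}})^k-1\le1/2$. Thus

$$\|[V\Phi]_N\|_2\le\tfrac32|V|\,\|\Phi(\mathbf x)\|_2,\qquad|[Vf]_N|\ge\tfrac12|V|\,|f(\mathbf x)|.$$

By Lemma 1, the first bound holds on the ring. Any matrix element of an operator $X$ on the ring is at most $2^{L/2}\|X\|_2$. Equations (8)–(10) now give

$$|A_{\alpha\beta}|\le3\cdot2^{L/2}\,\|\hat A\|_2\,\exp\big[-(c_1\varepsilon-C_1\varepsilon^2)LJ\big].$$

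Choosing $\varepsilon=c_1/(2C_1)$ and using $J\ge c\ln L$ proves the theorem. ∎

## VI. Discussion

We have shown that the central peak observed at integrability in Ref. [3] absorbs almost all matrix elements of the XXZ ring, and that its width is at most $e^{-cL\ln L}$. This agrees with the $1/D$ law for the variance, which follows from a sum rule and is saturated by a vanishing fraction of pairs. The result covers the gapless, isotropic and gapped regimes, with all bound states included. In particular, the exponential decay seen at accessible sizes cannot be the asymptotic law for typical pairs at infinite temperature.

Several questions remain open. We prove only the upper bound in Eq. (1), and obtain neither the optimal constant nor the distribution of $M_{\alpha\beta}$. The exponent $1/15$ comes from a crude cluster expansion. We expect the kurtosis to grow exponentially, but have not shown this. The threshold $L_0$ produced by the proof is far beyond numerically accessible sizes.

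The theorem concerns periodic chains, Bethe bases and the uniform measure on pairs. Open chains, such as the ladder legs of Ref. [3], require further arguments. Finite temperature or nonzero magnetization density would require Lemma 4 for the corresponding ensemble; the rest of the proof does not depend on the ensemble. The gaussian law at non-integrable points is not addressed here.

## Appendix A: Local charges

Put $g(x)=s^2/G(x)$. Direct computation gives $R'R^{-1}=-i\,\mathsf j+\text{scalar}$, where

$$\mathsf j(x)=\frac{g(x)}{2s}\big[\phi'(x)(\sigma^x\sigma^x+\sigma^y\sigma^y)+\Delta\,\sigma^z\sigma^z\big].$$

Let $q(x)$ be the limit (4) for $X=\mathsf j_{a1}(x)$. It satisfies $q(x)^\dagger=q(\bar x)$, and its partial trace over site $1$ vanishes.

Differentiate $T(x)$, and use cyclicity of the auxiliary trace to move the differentiated factor to the right end. The argument of Sec. IV A then shows that, modulo $x^{L-1}$, the operator $iT'T^{-1}$ is the sum of the translates of $q(x)$ plus a scalar. The density of $Q_m$ is therefore the coefficient of $w^m$ in $\int_0^xq$.

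We next bound $q$ throughout the strip, in the spirit of the constructions of quasilocal charges in Refs. [15,16]. Use the basis $\sigma^+,\sqrt{\Delta/2}\,\sigma^z,\sigma^-$ for traceless operators on $a$. After conjugation by $R_{an}(x)$, the part that remains traceless on $a$ is described by the matrix

$$\mathcal L=\frac{\phi}{\phi_+\phi_-}\begin{pmatrix}\mathrm{diag}(\phi_+,\phi_-)&-\lambda\sigma^-&0\\-\lambda\sigma^+&\phi&\lambda\sigma^-\\0&\lambda\sigma^+&\mathrm{diag}(\phi_-,\phi_+)\end{pmatrix}.$$

Its entries act on site $n$, with $\phi=\phi(x)$, $\phi_\pm=\phi(x\pm i)$ and $\lambda=is\sqrt{2\Delta}$.

On $\mathrm{Im}\,x=1/2$ we have $\phi_-=\bar\phi$, and Eq. (2) gives $|\phi|^2+|\lambda|^2=|\phi_+|^2$. Hence $\mathcal L$ is unitary there as a $6\times6$ matrix. The entries of a product of $r$ such matrices on different sites then have norm at most $1$ on this line.

The same bound holds on $\mathrm{Im}\,x=-1/2$, because the entries at $\bar x$ are adjoints of entries at $x$. The entries are bounded in $\mathcal S$ and vanish to order $r$ at $x=0$. By the Phragmén–Lindelöf principle and the Schwarz lemma, their norms are at most $|w|^r$.

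The functions $\mathsf j$ and $R^{\pm1}$ are bounded in $\mathcal S$. Sorting $q$ by the site at which it becomes the identity on $a$, we obtain

$$q=\sum_{r\ge0}q^{(r)},\qquad\|q^{(r)}(x)\|\le C|w|^r,\tag{A1}$$

with $q^{(r)}$ holomorphic and supported on $[1,r+2]$. Cauchy's estimates and $dx/dw=2/[\pi(1-w^2)]$ show that the density of $Q_m$ has norm at most $Cm$. It is Hermitian, is supported on $m+1$ sites, and has zero partial trace over its first site.

Finally, $\mathrm{tr}[R_{ab}(x)\sigma_a^\mu R_{ab}(x)^{-1}\sigma_b^\mu]$ equals $g(x)\phi'(x)$ for $\mu=x,y$, and $g(x)$ for $\mu=z$. Lemma 2 with $k=1$ gives the kernel

$$\mathcal K(x,x')=\mathrm{tr}[q(x)q(x')]=\frac{g(x)g(x')g(x-x')}{4s^2}\big[2\phi'(x)\phi'(x')\phi'(x-x')+\Delta^2\big].\tag{A2}$$

By Eq. (A1), this holds for all $x,x'\in\mathcal S$. Kernels of this type were computed in Ref. [16].

## Appendix B: Proof of Lemma 4

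Put $M=\lceil L^{1/14}\ln^2L\rceil$. Since $\|Q_m\|\le CLm$, the terms with $M<m<N$ contribute less than any power of $1/L$ to $\ln\rho$ on $|w|\le1-\tau$. We call errors of this size negligible.

**Moment generating functions.** Let $Z$ be the sum of the translates of a traceless Hermitian operator on $M+1$ sites, with norm at most $\mu$. Cut the ring into blocks of length between $M$ and $2M$. Then $Z=\sum_BZ_B$, where $Z_B$ acts on block $B$ and the next block, and $\|Z_B\|\le2M\mu$.

Expand $\mathrm{tr}\,e^{tZ}$ in powers of $t$, and sort the words by the set of $Z_B$ that occur. The result factorizes over maximal arcs of consecutive blocks. An arc of $m$ blocks has weight at most $(e^{2M\mu|t|}-1)^m$ in modulus.

We use the Kotecký–Preiss criterion [17], with the size of an arc equal to its number of blocks. It requires that, for each arc, the sum of $|\text{weight}|\,e^{\text{size}}$ over all arcs incompatible with it be at most its size. This holds when $M\mu|t|$ is below an absolute constant $c_2$. The criterion then shows that $\ln\mathrm{tr}\,e^{tZ}$ is holomorphic in that disc and bounded by $CL/M$.

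For $M\mu|t|\le c_2/2$, Cauchy's estimates give

$$|\ln\mathrm{tr}\,e^{tZ}|\le CLM\mu^2|t|^2,\qquad\Big|\ln\mathrm{tr}\,e^{tZ}-\frac{t^2}2\,\mathrm{tr}Z^2\Big|\le CLM^2\mu^3|t|^3.\tag{B1}$$

**Proof of (ii).** Apply the first bound to $Q_m$ with $m\le M$, taking $\mu=CM$ and $t=\pm cL^{-1/4}M^{-3}$. By Markov's inequality, the fraction of states with $|Q_m^\alpha|>L^{3/4}$ is at most $2\exp(-cL^{1/2}/M^3)$. Outside these sets, $|\ln\rho|\le2ML^{3/4}+1\le L^{5/6}$. The excluded fraction is far below $\exp(-L^{1/15})$.

**Covariance at one scale.** Up to a negligible error, $\xi_\delta(y)=\Xi^\alpha(y)-\Xi^\beta(y)$, where

$$\Xi(y)=\sum_{m\le M}Q_m\,\mathrm{Im}\big[w(y+\tfrac i2-i\delta)^m-w(y+\tfrac i2-2i\delta)^m\big].$$

The density of $\Xi(y)$ differs negligibly from

$$\eta(y)=\frac12\int_\delta^{2\delta}dv\,\big[q(y+\tfrac i2-iv)+q(y-\tfrac i2+iv)\big],$$

and Eq. (A1) gives $\|\eta(y)\|\le C$. Densities that start at different sites are orthogonal, because of the vanishing partial trace. Thus $\mathrm{tr}[\Xi(y)\Xi(y')]$ equals $L\,\mathrm{tr}[\eta(y)\eta(y')]$ up to a negligible error.

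In Eq. (A2), two points near the same edge of the strip give a bounded contribution. Two points near opposite edges approach the pole of $g(x-x')$:

$$\mathcal K(y+\tfrac i2-iv,\;y'-\tfrac i2+iv')=\frac{\Theta(y)}{v+v'+i(y-y')}+O(1),$$

$$\Theta(y)=\frac{|g(y+i/2)|^2}{8s}\big[2|\phi'(y+i/2)|^2+\Delta\big].$$

For $|y|\le x_0/2$, the function $\Theta$ lies between two positive constants. Integrating over $v$ and $v'$ gives

$$\mathrm{tr}\,\eta(y)^2\ge c\delta,\qquad|\mathrm{tr}[\eta(y)\eta(y')]|\le\frac{C\delta^3}{(y-y')^2}+C\delta^2.$$

Split $\Lambda_\delta$ into at most $L$ arithmetic progressions with spacing between $K_0\delta$ and $2K_0\delta$. Within one progression, the off-diagonal covariances in each row sum to at most $C\delta/K_0$. Fix $K_0$ so large that the diagonal dominates. Each progression $y_1,\dots,y_{n'}$ then has $c/\delta\le n'\le C/\delta$, and for all real $\theta_j$,

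$$Z=\frac1{\sqrt{L\delta}}\sum_j\theta_j\,\Xi(y_j)\qquad\text{satisfies}\qquad\mathrm{tr}Z^2\ge c\sum_j\theta_j^2.\tag{B2}$$

These constants do not depend on $\varepsilon$.

**Proof of (i).** For $\theta_j\in\{0,\pm1\}$, the density of $Z$ has norm $\mu\le CL^{-1/2}\delta^{-3/2}$. Hence $M\mu\to0$, and

$$LM^2\mu^3\le CL^{-1/28}\ln^4L\to0.$$

Put $u_j=[\Xi^\alpha(y_j)-\Xi^\beta(y_j)]/\sqrt{L\delta}$, and let $\langle\cdot\rangle$ denote the average over all ordered pairs. Equations (B1) and (B2) give

$$\big\langle e^{i\sum_j\theta_ju_j}\big\rangle=|\mathrm{tr}\,e^{iZ}|^2\le2e^{-c\sum_j\theta_j^2}.$$

Average this over independent $\theta_j$ equal to $0,1,-1$ with probabilities $\frac34,\frac18,\frac18$. Since $e^{-|u|}\le(3+\cos u)/4$ for real $u$,

$$\big\langle e^{-\sum_j|u_j|}\big\rangle\le2\Big(\frac{3+e^{-c}}4\Big)^{n'}=2e^{-2c_3n'}$$

for some $c_3>0$. By Markov's inequality, $\sum_j|u_j|\ge c_3n'$ outside a fraction $2e^{-c_3n'}$ of the pairs.

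Finally, $n'\ge cL^{1/15}$. A union bound over the progressions and scales proves (i), with $c_1=c_3/2$ absorbing the negligible errors. ∎

## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991).

[2] M. Srednicki, Phys. Rev. E **50**, 888 (1994); J. Phys. A **32**, 1163 (1999).

[3] W. Beugeling, R. Moessner, and M. Haque, Phys. Rev. E **91**, 012144 (2015), arXiv:1407.2043.

[4] T. LeBlond, K. Mallayya, L. Vidmar, and M. Rigol, Phys. Rev. E **100**, 062134 (2019).

[5] Y. Zhang, L. Vidmar, and M. Rigol, Phys. Rev. E **106**, 014132 (2022).

[6] F. H. L. Essler and A. J. J. M. de Klerk, Phys. Rev. X **14**, 031048 (2024), arXiv:2307.12410.

[7] F. Rottoli and V. Alba, arXiv:2505.23602.

[8] P. Orlov, R. Sharipov, and E. Ilievski, arXiv:2605.08079.

[9] I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.

[10] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).

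[11] H. Boos, M. Jimbo, T. Miwa, F. Smirnov, and Y. Takeyama, Commun. Math. Phys. **286**, 875 (2009), arXiv:0801.1176.

[12] H. Boos, M. Jimbo, T. Miwa, and F. Smirnov, arXiv:0903.0115.

[13] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Secs. I.2–I.3.

[14] R. J. Baxter, Phil. Trans. R. Soc. Lond. A **289**, 315 (1978).

[15] T. Prosen and E. Ilievski, Phys. Rev. Lett. **111**, 057203 (2013).

[16] E. Ilievski, M. Medenjak, and T. Prosen, Phys. Rev. Lett. **115**, 120601 (2015).

[17] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
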